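\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\inner}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dFM}{d_{\mathrm{FM}}}

\begin{document}

\title{Convergence of densities on chaoses of unbounded order}
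\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that convergence in law implies convergence of densities for eigenfunctions of Markov diffusion generators with curvature bounded from below. The limit is arbitrary, the generator and the eigenvalue may vary along the sequence, and no negative moment is assumed. If the sequence is bounded in $L^s$ for some $s>1$, the densities converge in $L^r$ away from the origin for every $r<2$, at a rate independent of the eigenvalue and of the dimension. Convergence holds in total variation when the limit has no atom at the origin. In particular this applies to all Wiener chaoses at once. We deduce a four moment theorem for Gamma densities on Markov chaos, and we treat general functionals with infinite chaos expansions. Finally, we show that neither the exponent $2$ nor the exclusion of the origin can be improved, even for multiple Wiener integrals with bounded variances and a Gaussian or Gamma limit. Superconvergence therefore fails when the order is unbounded.
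\end{abstract}

\subjclass[2020]{60F05, 60H07, 60J60}
\keywords{Convergence of densities; Markov diffusion generator; curvature condition; Malliavin calculus; Wiener chaos; Gamma approximation.}
\maketitle

\section{Introduction}

Since the fourth moment theorem \cite{NuP05} and its combination with Stein's method in \cite{NP09a}, limit theorems for multiple Wiener integrals have been governed by a few moments. Gamma limits were characterized in this way in \cite{NP09b}. It was then understood in \cite{Led12,ACP14,BCLT19} that the natural objects of the theory are the eigenfunctions of a Markov diffusion generator, and that its natural targets include the whole Pearson family.

Convergence of the densities is a more delicate matter. It was obtained for a normal target in \cite{HLN14} and for a Gamma target by Bourguin, Dang and Hu \cite{BDH24}; see also \cite{DH25} for Markov chaos. These works assume negative moments of the norm of the Malliavin derivative, and \cite{BDH24} also assumes negative moments of the shifted random variable. Such hypotheses are hard to check, and the authors of \cite{BDH24} ask whether the methods that remove them for a normal limit can be adapted to a Gamma limit.

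On a Wiener chaos of \emph{fixed} order $q$, much is known without these hypotheses. Convergence in law to a non-constant limit implies convergence in total variation \cite{NP13}, because the densities have fractional regularity of order $1/q$ \cite{BKZ18}; see \cite{KZ26} for recent estimates of this kind. The possible limits are described in \cite{HMP24b,Ass26}. For a normal limit, Herry, Malicet and Poly \cite{HMP24a} proved \emph{superconvergence}: the densities and all their derivatives converge uniformly. Optimal rates are given in \cite{CCL26}. These results rest on the polynomial structure, through the Carbery--Wright inequality \cite{CW01} or an induction on $q$. They do not apply to a general generator, and they degenerate as $q\to\infty$. The case of diverging orders is raised as an open problem in \cite{HMP24a}, in a remark following their multivariate negative moment theorem.

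The goal of this paper is to determine in which sense densities converge when nothing is assumed about the order, the limit or the negative moments.

To state the results, let $L$ be a Markov diffusion generator with carr\'e du champ $\Gamma$ and iterated carr\'e du champ $\Gamma_2$, as defined in Subsection \ref{sub:markov}. We call $F$ an \emph{admissible eigenfunction} if, for some $\lambda>0$,
\[
LF=-\lambda F\qquad\text{and}\qquad \Gamma_2\geq-\lambda\Gamma .
\]
Every multiple Wiener integral of order $q\geq1$ is admissible. So is every eigenfunction with $\lambda>0$ of a generator with nonnegative curvature. We write $\dFM$ for the Fortet--Mourier distance, which metrizes convergence in law, and we put
\[
\psi(x)=\frac{x^2}{1+x^2}.
\]
When the law of $F$ is absolutely continuous on $\R\setminus\{0\}$, we denote its density there by $p_F$. Our main result is the following.

\begin{theorem}\label{thm:main}
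Let $1<s\leq2$, $M>0$ and $A=200M/\sqrt{s-1}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $F$ be an admissible eigenfunction with $\norm{F}_s\leq M$. Then its law is absolutely continuous on $\R\setminus\{0\}$. For every Borel set $B$ and every $h\in\R$, the function $g=\psi\,p_F$ satisfies
\begin{equation}\label{eq:reg}
\int_B g(x)\,dx\leq A\sqrt{\abs{B}},\qquad
\int_\R\abs{g(x+h)-g(x)}dx\leq A\sqrt{\abs{h}} .
\end{equation}
\item Let $F_n$ be admissible eigenfunctions, possibly of different generators and with arbitrary eigenvalues, such that $\norm{F_n}_s\leq M$ and $F_n\to Z$ in law. Then the conclusion of \textup{(a)} holds for $Z$, and for every $1\leq r<2$,
\[
\norm{\psi\,(p_{F_n}-p_Z)}_{L^r(\R)}\leq C\,\dFM(F_n,Z)^{\frac{2-r}{3r}},
\]
where $C$ depends only on $s$, $M$ and $r$. If $\PP(Z=0)=0$, then $F_n\to Z$ in total variation.
\end{enumerate}
\end{theorem}

On the Wiener space, (a) says that away from the origin the exponent $1/q$ of \cite{CW01,BKZ18} may be replaced by $1/2$, with a constant that is the same for all orders. Part (b) upgrades every limit theorem for normalized admissible eigenfunctions to a statement about densities.

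We spell this out for the Gamma law. Let $\mathcal G_\alpha$ have density $x^{\alpha-1}e^{-x}/\Gamma(\alpha)$ on $(0,\infty)$, and let $Z_\alpha=\mathcal G_\alpha-\alpha$. Following \cite{ACP14}, an eigenfunction $F$ with eigenvalue $\lambda$ is called \emph{chaotic} if $F^2$ is a finite sum of eigenfunctions with eigenvalues in $[0,2\lambda]$. Multiple Wiener integrals have this property. Put
\[
\Delta(F)=\E{F^4}-6\E{F^3}+6\alpha-3\alpha^2 .
\]

\begin{theorem}\label{thm:gamma}
Let $F$ and $F_n$ be chaotic admissible eigenfunctions with variance $\alpha>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\alpha<1/2$, then $\Delta(F)\geq c_\alpha$ for a constant $c_\alpha>0$ depending only on $\alpha$.
\item If $\alpha\geq1/2$ and $1\leq r<2$, then
\[
\norm{\psi\,(p_F-p_{Z_\alpha})}_{L^r(\R)}\leq C_{\alpha,r}\,\Delta(F)^{\frac{2-r}{6r}} .
\]
\item If $\Delta(F_n)\to0$, then $F_n\to Z_\alpha$ in total variation, and for every compact set $K\subset(-\alpha,\infty)$,
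\[
\operatorname*{ess\,sup}_{x\in K}\,\bigl(p_{Z_\alpha}(x)-p_{F_n}(x)\bigr)^+\longrightarrow0 .
\]
\end{enumerate}
\end{theorem}

Thus one half of the pointwise convergence in \cite{BDH24} needs no negative moment and no bound on the order. For functionals that are not eigenfunctions, and may have an infinite chaos expansion, we give a total variation criterion in Theorem \ref{thm:general}.

One might expect Theorem \ref{thm:main} to be far from optimal for multiple Wiener integrals with a smooth limit, since superconvergence holds at every fixed order. Our last result shows that it is optimal.

\begin{theorem}\label{thm:sharp}
Let $Z$ be standard normal, or let $Z=Z_\alpha$ with $2\alpha\in\N$. Suppose that
\[
x_0=0\ \text{ and }\ r>1,\qquad\text{or}\qquad x_0\neq0\ \text{ and }\ r>2 .
\]
Then there are multiple Wiener integrals $F_n$, bounded in $L^2$ and converging to $Z$ in total variation, such that $\norm{p_{F_n}}_{L^r(I)}\to\infty$ for every neighbourhood $I$ of $x_0$.
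\end{theorem}

In particular, the superconvergence theorem of \cite{HMP24a} is false for unbounded orders, even when the variances are bounded. The same construction shows that every scale mixture of centered normal laws is a limit in law of multiple Wiener integrals (Corollary \ref{cor:mixtures}).

Theorems \ref{thm:main} and \ref{thm:sharp} settle the question of diverging orders for sequences that are bounded in $L^2$ and converge in law, apart from the endpoint $r=2$. They do not settle everything. In Theorem \ref{thm:sharp} the variances stay bounded but exceed that of $Z$. We do not know whether densities on the Wiener space converge uniformly, for unbounded orders, under the stronger assumption that the first four moments converge.

Let us summarize the method. The usual density formulas contain the factor $1/\Gamma(F)$. We show that a small ball estimate for $\Gamma(F)$ comes for free wherever $LF\neq0$. More precisely, if $\Gamma_2\geq-\Gamma$, then
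\[
\E{(LF)^2\,\one_{\{\Gamma(F)\leq\eps^2\}}}\leq 48\,\eps\,\E{\sqrt{\Gamma(F)}+\sqrt{\Gamma(LF)}} .
\]
This is obtained by applying $L$ to $\sqrt{\Gamma(F)+\eps^2}$ and using Bakry's improvement of the curvature inequality \cite{Bak85}. The idea of controlling the inverse gradient of a solution by testing the differentiated equation comes from the regularity theory of elliptic equations, where it is due to Damascelli and Sciunzi \cite{DS04}. What we need is an endpoint form that is free of the dimension. For an eigenfunction, $LF$ vanishes only where $F$ does, which explains the role of the origin. We then pass to densities by a regularized integration by parts, as in \cite{NP13,BKZ18}.

Theorem \ref{thm:sharp} uses a different mechanism. Hermite polynomials of large and nearby even orders are almost proportional on the bulk of the Gaussian measure, although they are orthogonal. Using them as coefficients, we can place a polynomial with components of many orders inside a single chaos. We choose a polynomial that is close to $1$ in $L^2$ but extremely small on a rare event.

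The paper is organized as follows. Section \ref{sec:prelim} contains the preliminaries. Section \ref{sec:negative} proves the negative moment estimate and the density formulas. Section \ref{sec:eigen} proves Theorems \ref{thm:main} and \ref{thm:gamma}, and Section \ref{sec:general} deals with general functionals. Section \ref{sec:wiener} proves Theorem \ref{thm:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Markov diffusion generators}\label{sub:markov}

We use the following standard form of the $\Gamma$-calculus; see \cite{BGL14}. Ergodicity is not assumed.
\begin{enumerate}[label=\roman*)]
\item $\cA$ is an algebra of random variables with moments of all orders. It contains the constants. It is stable under composition with smooth functions $\Psi\colon\R^k\to\R$ all of whose derivatives grow at most polynomially.
\item $L\colon\cA\to\cA$ is linear. The carr\'e du champ $\Gamma(F,G)=\frac12(L(FG)-FLG-GLF)$ satisfies $\Gamma(F):=\Gamma(F,F)\geq0$ and
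\[
\E{G\,LF}=-\E{\Gamma(F,G)} .
\]
\item For $\Psi$ as in i) and $\mathbf F=(F_1,\dots,F_k)\in\cA^k$,
\[
\Gamma(\Psi(\mathbf F),G)=\sum_i\partial_i\Psi(\mathbf F)\,\Gamma(F_i,G),
\]
\[
L\Psi(\mathbf F)=\sum_i\partial_i\Psi(\mathbf F)\,LF_i+\sum_{i,j}\partial_{ij}\Psi(\mathbf F)\,\Gamma(F_i,F_j).
\]
\end{enumerate}
In particular $\E{LF}=0$ and $\Gamma(F,G)^2\leq\Gamma(F)\Gamma(G)$. If $F,R\in\cA$ and $\varphi$ is smooth with bounded derivatives, then ii) with $G=\varphi(F)R$ gives
\begin{equation}\label{eq:ibp}
\E{\varphi'(F)\,R\,\Gamma(F)}=-\E{\varphi(F)\bigl(R\,LF+\Gamma(F,R)\bigr)} .
\end{equation}

The iterated carr\'e du champ is $\Gamma_2(F)=\frac12L\Gamma(F)-\Gamma(F,LF)$. We write $\Gamma_2\geq-K\Gamma$ if $\Gamma_2(F)\geq-K\Gamma(F)$ for all $F\in\cA$. By a theorem of Bakry (\cite{Bak85}; see also \cite[Section C.6]{BGL14} and \cite[Theorem 3.4]{Sav14}), this condition implies
\begin{equation}\label{eq:bakry}
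\Gamma(\Gamma(F))\leq4\,\Gamma(F)\bigl(\Gamma_2(F)+K\Gamma(F)\bigr),\qquad F\in\cA .
\end{equation}

Replacing $L$ by $L/\lambda$ divides $\Gamma$ by $\lambda$ and $\Gamma_2$ by $\lambda^2$. For an admissible eigenfunction we may therefore assume that
\begin{equation}\label{eq:normal}
LF=-F,\qquad\Gamma_2\geq-\Gamma ,
\end{equation}
and we always do so in the proofs.

\begin{example}\label{ex:laguerre}
The Laguerre generator $xf''+(\alpha-x)f'$ has invariant law $\mathcal G_\alpha$ and eigenfunction $x-\alpha$. With $x=t^2/4$ it becomes $\partial_t^2-V'\partial_t$, where $V(t)=t^2/4-(2\alpha-1)\log t$. For such an operator, $\Gamma_2(f)=(f'')^2+V''(f')^2$. Hence $\Gamma_2\geq0$ when $\alpha\geq1/2$.

The Jacobi generator $x(1-x)f''+(a-(a+b)x)f'$ has invariant law $\mathrm{Beta}(a,b)$ and eigenfunction $x-a/(a+b)$. The substitution $x=\sin^2(t/2)$ shows in the same way that $\Gamma_2\geq0$ when $a,b\geq1/2$.

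The Laplacian of a closed Riemannian manifold, of any dimension, satisfies $\Gamma_2\geq-K\Gamma$ when its Ricci curvature is at least $-K$.
\end{example}

Throughout, $\dFM(F,G)$ is the supremum of $\abs{\E{\phi(F)}-\E{\phi(G)}}$ over $1$-Lipschitz functions $\phi$ with $\abs{\phi}\leq1$. The notation $\norm{\mu}_{\mathrm{TV}}$ stands for the total mass of $\abs{\mu}$.

\subsection{Malliavin calculus on Gaussian space}\label{sub:wiener}

We refer to \cite{Nua06}. The Ornstein--Uhlenbeck generator on $\cA=\mathbb D^\infty$ satisfies i)--iii), with
\[
\Gamma(F)=\norm{DF}^2,\qquad\Gamma_2(F)=\norm{D^2F}^2+\norm{DF}^2 .
\]
Its eigenspace for the eigenvalue $q$ is the Wiener chaos $\cW_q$ of multiple integrals of order $q$. If $F\in\cW_q$ and $G\in\cW_{q'}$ are functions of independent Gaussian families, then $FG\in\cW_{q+q'}$.

Let $h_j$ be the orthonormal Hermite polynomials for the standard normal law, with positive leading coefficients. They satisfy
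\begin{equation}\label{eq:hermite}
y\,h_j(y)=\sqrt{j+1}\,h_{j+1}(y)+\sqrt j\,h_{j-1}(y),\qquad \abs{h_j(y)}\leq e^{y^2/4}.
\end{equation}
The inequality is due to Cram\'er and, with this constant, to Indritz \cite{Ind61}.

Finally, let $\xi$ be a complex Gaussian variable with density $\pi^{-1}e^{-\abs{z}^2}$. Then $\E{\abs{\xi}^{2j}}=j!$. Moreover $\operatorname{Re}\xi^j\in\cW_j$, because $\operatorname{Re}z^j$ is harmonic and homogeneous of degree $j$.

\section{Negative moments and density formulas}\label{sec:negative}

In this section we assume $\Gamma_2\geq-\Gamma$. For $F\in\cA$ we write
\[
w=\Gamma(F),\qquad G=LF,\qquad H=\sqrt{\Gamma_2(F)+w},
\]
and
\begin{equation}\label{eq:m}
m(F)=\E{\sqrt{\Gamma(F)}+\sqrt{\Gamma(LF)}} .
\end{equation}
By \eqref{eq:bakry} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:kato}
\Gamma(w)\leq4wH^2,\qquad\abs{\Gamma(F,w)}\leq2wH .
\end{equation}
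The functions of $w$ used below are smooth on $[0,\infty)$. They extend to functions on $\R$ of the type allowed in i).

\subsection{A negative moment estimate}

All our positive results depend on the next proposition.

\begin{proposition}\label{prop:key}
For every $F\in\cA$ and $\eps>0$,
\[
\E{\frac{G^2+H^2}{w+\eps^2}}\leq\frac{24\,m(F)}{\eps} .
\]
\end{proposition}

\begin{proof}
Write $m=m(F)$ and $\chi_\eps(t)=\eps^2(t+\eps^2)^{-3/2}$. By the definition of $\Gamma_2$, we have $\frac12Lw=H^2-w+\Gamma(F,G)$. The chain rule and \eqref{eq:kato} give
\begin{align*}
L\sqrt{w+\eps^2}
&=\frac{H^2-w+\Gamma(F,G)}{\sqrt{w+\eps^2}}-\frac{\Gamma(w)}{4(w+\eps^2)^{3/2}}\\
&\geq H^2\chi_\eps(w)-\sqrt w-\sqrt{\Gamma(G)} .
\end{align*}
The left-hand side has mean zero, so
\begin{equation}\label{eq:Hchi}
\E{H^2\chi_\eps(w)}\leq m .
\end{equation}

We next transfer this bound from $H$ to $G$. Note that $\sqrt t\,\chi_\eps(t)\leq1$ and $t\abs{\chi_\eps'(t)}\leq\frac32\chi_\eps(t)$. Integrating by parts and using \eqref{eq:kato},
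\begin{align*}
\E{G^2\chi_\eps(w)}
&=-\E{\chi_\eps(w)\,\Gamma(F,G)}-\E{G\,\chi_\eps'(w)\,\Gamma(F,w)}\\
&\leq m+3\,\E{\abs{G}H\chi_\eps(w)}\\
&\leq m+\tfrac12\E{G^2\chi_\eps(w)}+\tfrac92\E{H^2\chi_\eps(w)} .
\end{align*}
All terms are finite. Together with \eqref{eq:Hchi}, this yields
\begin{equation}\label{eq:GHchi}
\E{(G^2+H^2)\chi_\eps(w)}\leq12m\qquad\text{for every }\eps>0 .
\end{equation}
Finally, for $t\geq0$,
\[
\int_\eps^\infty\chi_u(t)\,\frac{du}{u^2}
=\frac1{\sqrt{t+\eps^2}\,\bigl(\sqrt{t+\eps^2}+\eps\bigr)}\geq\frac1{2(t+\eps^2)} .
\]
Integrating \eqref{eq:GHchi} against $du/u^2$ on $(\eps,\infty)$ completes the proof.
\end{proof}

\subsection{Density formulas}

We first turn Proposition \ref{prop:key} into regularity of a weighted law.

\begin{proposition}\label{prop:besov}
Let $F\in\cA$. The measure $\mu_F(B)=\E{\psi(LF)\one_{\{F\in B\}}}$ has a density $g$. For every Borel set $B$ and every $h\in\R$,
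\[
\int_Bg(x)\,dx\leq50\,m(F)\sqrt{\abs{B}},\qquad
\norm{g(\cdot+h)-g}_{L^1(\R)}\leq50\sqrt2\,m(F)\sqrt{\abs{h}} .
\]
\end{proposition}

\begin{proof}
We use the bounds $\psi(x)\leq x^2$, $\psi(x)\leq\abs{x}/2$ and $\abs{\psi'}\leq1$. Let $\varphi$ be smooth and bounded, with bounded derivatives, and put $R=\psi(G)/(w+\eps^2)$. Since $\psi(G)=\eps^2R+Rw$, formula \eqref{eq:ibp} gives
\[
\E{\psi(G)\varphi'(F)}=\eps^2\,\E{R\,\varphi'(F)}-\E{\varphi(F)\bigl(RG+\Gamma(F,R)\bigr)} .
\]
By Proposition \ref{prop:key}, $\eps^2\E{R}\leq24\,m(F)\eps$. By the chain rule and \eqref{eq:kato},
\begin{align*}
\abs{RG}+\abs{\Gamma(F,R)}
&\leq\frac{G^2}{2(w+\eps^2)}+\frac{\sqrt{w\,\Gamma(G)}}{w+\eps^2}+\frac{\abs{G}\,wH}{(w+\eps^2)^2}\\
&\leq\frac{G^2+H^2}{w+\eps^2}+\frac{\sqrt{\Gamma(G)}}{2\eps} .
\end{align*}
The expectation of the right-hand side is at most $25\,m(F)/\eps$. Optimizing over $\eps$, we obtain
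\begin{equation}\label{eq:interp}
\abs{\int\varphi'\,d\mu_F}\leq50\,m(F)\sqrt{\norm{\varphi}_\infty\norm{\varphi'}_\infty} .
\end{equation}

Let $B$ be open with finite measure, and let $\phi\in C_c^\infty(B)$ with $0\leq\phi\leq1$. Apply \eqref{eq:interp} to $\varphi(x)=\int_{-\infty}^x\phi$, and let $\phi$ increase to $\one_B$. This gives $\mu_F(B)\leq50\,m(F)\sqrt{\abs{B}}$. By outer regularity the bound holds for all Borel sets, so $\mu_F$ has a density $g$.

Now let $\phi\in C_c^\infty(\R)$ with $\abs{\phi}\leq1$, and take $\varphi(x)=\int_{x-h}^{x}\phi$. Then $\norm{\varphi}_\infty\leq\abs{h}$, $\norm{\varphi'}_\infty\leq2$, and
\[
\int\varphi'\,d\mu_F=\int\phi(x)\bigl(g(x)-g(x+h)\bigr)\,dx .
\]
The second estimate follows from \eqref{eq:interp} by taking the supremum over $\phi$.
\end{proof}

For pointwise bounds we use a localized version of the classical Malliavin density formula.

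\begin{lemma}\label{lem:local}
Assume \eqref{eq:normal}. Let $\theta\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\eps]$ and to $1$ on $[2\eps,\infty)$, where $\eps>0$. Then the measure $B\mapsto\E{\theta(w)\one_{\{F\in B\}}}$ has the density
\[
k(x)=\E{S\,\one_{\{F>x\}}},
\]
for a random variable $S$ with $\norm{S}_2\leq C_\theta\norm{F}_2$.
\end{lemma}

\begin{proof}
Put $R=\theta(w)/w$ and $S=RF-\Gamma(F,R)$. By \eqref{eq:kato}, we have $\abs{S}\leq C(\abs{F}+H)$ with $C$ depending only on $\theta$. Also $\E{\Gamma_2(F)}=\E{w}=\E{F^2}$, so $\E{H^2}=2\E{F^2}$. This bounds $\norm{S}_2$. For $\phi\in C_c^\infty(\R)$ and $\varphi(x)=\int_{-\infty}^x\phi$, formula \eqref{eq:ibp} and Fubini's theorem give
\[
\E{\theta(w)\phi(F)}=\E{\varphi(F)S}=\int\phi(x)k(x)\,dx .\qedhere
\]
\end{proof}

\section{Eigenfunctions of arbitrary order}\label{sec:eigen}

\subsection{Integral estimates for densities}

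We begin with two lemmas. The first controls $m(F)$ by a moment of $F$.

\begin{lemma}\label{lem:moment}
Assume \eqref{eq:normal} and let $1<s\leq2$. Then $m(F)\leq2\sqrt2\,\norm{F}_s/\sqrt{s-1}$.
\end{lemma}

\begin{proof}
We may assume $a=\norm{F}_s>0$. Let $u(x)=\int_0^x(a^2+y^2)^{s/2-1}dy$, so that $\abs{u(x)}\leq\abs{x}^{s-1}/(s-1)$. By \eqref{eq:ibp},
\[
\E{u'(F)w}=\E{Fu(F)}\leq\frac{a^s}{s-1}.
\]
Since $0\leq2-s\leq s$,
\[
\E{1/u'(F)}\leq a^{2-s}+\E{\abs{F}^{2-s}}\leq2a^{2-s}.
\]
The Cauchy--Schwarz inequality gives $\E{\sqrt w}^2\leq2a^2/(s-1)$. To conclude, note that $m(F)=2\E{\sqrt w}$.
\end{proof}

The second lemma is a standard smoothing and interpolation argument.

\begin{lemma}\label{lem:compare}
Let $F_1,F_2$ have laws that are absolutely continuous on $\R\setminus\{0\}$, and suppose that $g_i=\psi\,p_{F_i}$ satisfies \eqref{eq:reg} for $i=1,2$. Then for $1\leq r<2$,
\[
\norm{g_1-g_2}_{L^r(\R)}\leq C_{A,r}\,\dFM(F_1,F_2)^{\frac{2-r}{3r}} .
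\]
\end{lemma}

\begin{proof}
Let $d=\dFM(F_1,F_2)$. We may assume $0<d\leq2$. For measurable $\phi$ with $\abs{\phi}\leq1$ and $0<h\leq1$, put $\phi_h(x)=h^{-1}\int_0^h\phi(x+t)\,dt$. By \eqref{eq:reg}, $\abs{\int(\phi-\phi_h)g_i}\leq A\sqrt h$. The function $\psi\phi_h$ is bounded by $1$ and is $(3/h)$-Lipschitz. Therefore
\[
\abs{\int\phi\,(g_1-g_2)}\leq2A\sqrt h+3d/h .
\]
Taking $h=(d/2)^{2/3}$ gives the case $r=1$.

Let $u=\abs{g_1-g_2}$. The first bound in \eqref{eq:reg} gives $\abs{\{g_i>t\}}\leq A^2/t^2$, and so $\abs{\{u>t\}}\leq2A^2/t^2$. For $T>0$ and $1<r<2$, it follows that
\[
\int u^r\leq T^{r-1}\norm{u}_{L^1}+\int_{\{u>T\}}u^r\leq T^{r-1}\norm{u}_{L^1}+C_{A,r}T^{r-2} .
\]
The choice $T=1/\norm{u}_{L^1}$ gives $\norm{u}_{L^r}^r\leq C_{A,r}\norm{u}_{L^1}^{2-r}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Under \eqref{eq:normal} we have $\psi(LF)=\psi(F)$. Thus $\mu_F$ is the law of $F$ multiplied by $\psi$, and $\psi$ is positive off the origin. The claim follows from Proposition \ref{prop:besov} and Lemma \ref{lem:moment}, since $50\sqrt2\cdot2\sqrt2=200$.

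(b) By (a) and Lemma \ref{lem:compare}, the functions $g_n=\psi\,p_{F_n}$ form a Cauchy sequence in $L^1(\R)$. Their limit $g$ satisfies \eqref{eq:reg}. By convergence in law, $g(x)\,dx$ is the law of $Z$ multiplied by $\psi$. This proves the conclusion of (a) for $Z$, and Lemma \ref{lem:compare} then gives the rate.

For $\delta>0$, the total variation norm of the difference of the laws of $F_n$ and $Z$ is at most
\[
\frac{\norm{g_n-g}_{L^1}}{\psi(\delta)}+\PP(\abs{F_n}\leq\delta)+\PP(\abs{Z}\leq\delta).
\]
By the portmanteau theorem, its upper limit is at most $2\PP(\abs{Z}\leq\delta)$. This tends to $2\PP(Z=0)$ as $\delta\to0$.
\end{proof}

Theorem \ref{thm:main} also restricts the possible limits. They have no atom off the origin, and for the Gamma and Beta families we get a complete answer.

\begin{corollary}\label{cor:pearson}
The centered Gamma law with parameter $\alpha$ is a limit in law of admissible eigenfunctions bounded in $L^s$, for some $s>1$, if and only if $\alpha\geq1/2$. The centered $\mathrm{Beta}(a,b)$ law is such a limit if and only if $a,b\geq1/2$.
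\end{corollary}

\begin{proof}
The conditions are sufficient by Example \ref{ex:laguerre}. Conversely, the finite endpoints of the support of these centered laws are nonzero. An interval of length $t$ at such an endpoint has mass of order $t^\alpha$, $t^a$ or $t^b$. By Theorem \ref{thm:main}(b), this mass must be $O(\sqrt t)$.
\end{proof}

\subsection{Pointwise estimates and Gamma approximation}

In the Malliavin--Stein method, convergence to the invariant law of a diffusion is proved by showing that $\Gamma(F_n)$ is close to a function of $F_n$. This already gives uniform convergence of the densities from below.

\begin{proposition}\label{prop:below}
Let $F_n$ satisfy \eqref{eq:normal}, be bounded in $L^2$, and converge in law to a random variable with density $p$. Suppose that $\Gamma(F_n)-\tau(F_n)\to0$ in probability, for a continuous function $\tau$. Let $I$ be an open interval on which $p$ is continuous and $\tau$ is positive. Then $\operatorname{ess\,sup}_K(p-p_{F_n})^+\to0$ for every compact $K\subset I$.
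\end{proposition}

\begin{proof}
Choose $\eps>0$ such that $\tau\geq2\eps$ on a compact neighbourhood $K'\subset I$ of $K$. Let $\theta$ and $k_n$ be as in Lemma \ref{lem:local} for $F_n$. Since $\theta\leq1$, we have $k_n\leq p_{F_n}$ almost everywhere. For $x<y$,
\[
\abs{k_n(y)-k_n(x)}\leq C\,\PP(x<F_n\leq y)^{1/2}.
\]
The limit law has no atom, so the distribution functions converge uniformly. Hence
\[
\lim_{h\to0}\,\limsup_{n\to\infty}\,\sup_{\abs{x-y}\leq h}\abs{k_n(y)-k_n(x)}=0 .
\]
On the other hand, $k_n(x)\,dx$ converges weakly to $\theta(\tau(x))p(x)\,dx$, which equals $p(x)\,dx$ on $K'$. Thus, for fixed small $h$, the averages $h^{-1}\int_x^{x+h}k_n$ converge uniformly on $K$ to those of $p$. Letting $h\to0$, we find that $k_n\to p$ uniformly on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
We first recall the argument of \cite{ACP14}. Put $\Theta=w-F-\alpha$ and $Q=F^2-2F-\alpha$. Then $(L+2)Q=2\Theta$. Since $F$ is chaotic, $Q$ is a sum of eigenfunctions with eigenvalues in $[0,2]$, so
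\[
\E{((L+2)Q)^2}\leq2\,\E{Q\,(L+2)Q}.
\]
Formula \eqref{eq:ibp} gives $\E{F^jw}=\E{F^{j+2}}/(j+1)$. Consequently
\begin{equation}\label{eq:acp}
\E{\Theta^2}\leq\E{Q\Theta}=\tfrac13\Delta(F).
\end{equation}

Let $\phi$ be $1$-Lipschitz with Lipschitz derivative. By \cite[Theorem 2.1]{DP18}, the Stein equation
\[
yf'(y)+(\alpha-y)f(y)=\phi(y)-\E{\phi(\mathcal G_\alpha)}
\]
has a $C^1$ solution on $\R$ with $\norm{f'}_\infty\leq C_\alpha$. Formula \eqref{eq:ibp} extends to $f$ by mollification, and gives
\[
\E{\phi(F+\alpha)}-\E{\phi(\mathcal G_\alpha)}=-\E{f'(F+\alpha)\,\Theta}.
\]
Every $1$-Lipschitz function is a uniform limit of such functions $\phi$. Hence, by \eqref{eq:acp},
\begin{equation}\label{eq:stein}
\dFM(F,Z_\alpha)\leq C_\alpha\sqrt{\Delta(F)} .
\end{equation}

If (a) failed, then by \eqref{eq:stein} the law of $Z_\alpha$ would be a limit of admissible eigenfunctions bounded in $L^2$. This contradicts Corollary \ref{cor:pearson}.

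For $\alpha\geq1/2$, the variable $Z_\alpha$ is itself an admissible eigenfunction by Example \ref{ex:laguerre}. Part (b) thus follows from Theorem \ref{thm:main}(a), Lemma \ref{lem:compare} and \eqref{eq:stein}.

In (c), convergence in total variation follows from \eqref{eq:stein} and Theorem \ref{thm:main}(b). The pointwise statement is Proposition \ref{prop:below} with $\tau(x)=x+\alpha$, whose hypothesis holds by \eqref{eq:acp}.
\end{proof}

\section{General functionals}\label{sec:general}

We now drop the eigenfunction equation. The usual non-degeneracy assumption on $\Gamma(F)$ can then be replaced by a qualitative assumption on $LF$. On the Wiener space, the theorem below applies to arbitrary $F_n\in\mathbb D^\infty$. One may take for $L_n$ any positive multiple of the Ornstein--Uhlenbeck generator, chosen according to the typical chaos order of $F_n$.

\begin{theorem}\label{thm:general}
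For each $n$, let $L_n$ be a Markov diffusion generator with $\Gamma_2\geq-\Gamma$, and let $F_n$ belong to its algebra. With $m$ as in \eqref{eq:m}, assume that
\[
\sup_nm(F_n)<\infty,\qquad\lim_{a\to0}\,\limsup_{n\to\infty}\,\PP(\abs{L_nF_n}\leq a)=0 .
\]
If $F_n\to Z$ in law, then $Z$ has a density and $F_n\to Z$ in total variation.
\end{theorem}

\begin{proof}
Let $\nu_n$ and $\nu$ be the laws of $F_n$ and $Z$. Let $\pi_h$ be the uniform law on $[0,h]$. For $a>0$, put
\[
\mu_{n,a}(B)=\E{\psi(L_nF_n/a)\,\one_{\{F_n\in B\}}}.
\]
Proposition \ref{prop:besov}, applied to $F_n/a$, gives
\[
\norm{\mu_{n,a}*\pi_h-\mu_{n,a}}_{\mathrm{TV}}\leq50\sqrt2\,m(F_n)\,a^{-3/2}\sqrt h .
\]
The measure $\nu_n-\mu_{n,a}$ is nonnegative, with mass at most $\PP(\abs{L_nF_n}\leq\sqrt a)+a$. Letting $n\to\infty$, then $h\to0$, then $a\to0$, we obtain
\[
\lim_{h\to0}\,\limsup_{n\to\infty}\,\norm{\nu_n*\pi_h-\nu_n}_{\mathrm{TV}}=0 .
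\]
The total variation norm is lower semicontinuous under weak convergence, so $\norm{\nu*\pi_h-\nu}_{\mathrm{TV}}\to0$ as $h\to0$. In particular $\nu$ has a density. Finally, for $h\leq1$,
\[
\norm{(\nu_n-\nu)*\pi_h}_{\mathrm{TV}}\leq\frac2h\,\dFM(F_n,Z).
\]
The triangle inequality completes the proof.
\end{proof}

\section{Application to Wiener chaoses of diverging order}\label{sec:wiener}

In this section we construct new limits of multiple Wiener integrals and use them to prove Theorem \ref{thm:sharp}.

\subsection{A family of non-central limits}

Fix $\eta\in(0,\pi/2)$ and put
\[
b_m=2\sqrt m\,\sin\eta,\qquad N_m=\bigl\lceil\sqrt{b_m}\,e^{b_m^2/2}\bigr\rceil .
\]
Let $y,y_1,y_2,\dots$ be independent standard normal variables, independent of the complex Gaussian variable $\xi$. The Gaussian tail bound shows that, as $m\to\infty$,
\begin{equation}\label{eq:Nm}
N_m\,\PP(\abs{y}>b_m)\to0,\qquad e^{b_m^2/2}/N_m\to0 .
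\end{equation}

The following is a classical type of asymptotics for orthogonal polynomials (compare \cite{Nev79}). We include the short proof.

\begin{lemma}\label{lem:hermite}
For fixed integers $j,l\geq0$,
\[
\lim_{m\to\infty}\E{h_{m-2j}(y)\,h_{m-2l}(y)\,\one_{\{\abs{y}\leq b_m\}}}
=\frac{(-1)^{j-l}}{\pi}\int_{-\eta}^{\eta}\cos(2(j-l)\theta)\,d\theta .
\]
\end{lemma}

\begin{proof}
By the recurrence in \eqref{eq:hermite}, multiplication by $y/\sqrt m$ acts on the $h_i$ with $i-m$ bounded as the sum of the two unit shifts, up to $o(1)$. So for every polynomial $f$,
\begin{align*}
\E{f(y/\sqrt m)\,h_{m-2j}(y)\,h_{m-2l}(y)}
&\to\frac1\pi\int_0^\pi f(2\cos t)\cos(2(j-l)t)\,dt\\
&=\frac{(-1)^{j-l}}\pi\int_{-\pi/2}^{\pi/2}f(2\sin\theta)\cos(2(j-l)\theta)\,d\theta .
\end{align*}
Consider the laws of $y/\sqrt m$ weighted by $(h_{m-2j}(y)\pm h_{m-2l}(y))^2$. Their moments converge to those of compactly supported positive measures without atoms, so they converge weakly. By polarization, the displayed limit also holds when $f$ is the indicator of $[-2\sin\eta,2\sin\eta]$.
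\end{proof}

Let $P=\sum_jP_j$ be a finite sum, where $P_j\in\cW_{2j}$ is a real polynomial in $\operatorname{Re}\xi$ and $\operatorname{Im}\xi$. For $P$ and $P'$ of this form, define
\[
\widehat P(\theta)=\sum_jP_j\,e^{2ij\theta},\qquad
\inner{P,P'}_\eta=\frac1{2\eta}\int_{-\eta}^\eta\widehat P(\theta)\,\overline{\widehat{P'}(\theta)}\,d\theta .
\]
The quantity $\inner{P,P'}_\eta$ is a real function of $\xi$. We have $\inner{1,1}_\eta=1$ and, by orthogonality of the chaoses, $\mathbb E\inner{P,P}_\eta=\E{P^2}$. For large $m$, set
\[
a_i^P=\Bigl(\frac{\pi}{2\eta N_m}\Bigr)^{1/2}\sum_j(-1)^jP_j\,h_{m-2j}(y_i),\qquad1\leq i\leq N_m,
\]
and
\[
S_m(P)=\sum_ia_i^P,\qquad T_m(P)=\sum_{i\neq i'}a_i^1\,a_{i'}^P .
\]
Note that $a_i^1$ does not depend on $\xi$. Hence $S_m(P)\in\cW_m$ and $T_m(P)\in\cW_{2m}$. Expanding the squares gives
\begin{equation}\label{eq:var}
\E{S_m(P)^2}=\frac\pi{2\eta}\,\E{P^2},\qquad
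\E{T_m(P)^2}\leq2\Bigl(\frac\pi{2\eta}\Bigr)^2\E{P^2} .
\end{equation}

\begin{proposition}\label{prop:limit}
Conditionally on $\xi$, let $(B_1,B_P)$ be a centered Gaussian vector whose covariance is the Gram matrix of $(1,P)$ for $\inner{\cdot,\cdot}_\eta$. Then, conditionally on $\xi$, as $m\to\infty$,
\[
S_m(P)\to B_P,\qquad T_m(P)\to V_P:=B_1B_P-\inner{1,P}_\eta\qquad\text{in law.}
\]
\end{proposition}

\begin{proof}
We fix $\xi$ and take expectations only over the $y_i$. Let $\bar a_i^P=a_i^P\one_{\{\abs{y_i}\leq b_m\}}$. By \eqref{eq:Nm}, with probability tending to one no term is changed by this truncation. By \eqref{eq:hermite} and \eqref{eq:Nm}, $\abs{\bar a_i^P}\leq\delta_m$ for a deterministic sequence $\delta_m\to0$. Since $a_1^P$ is centered and $\E{(a_1^P)^2}=O(1/N_m)$, the Cauchy--Schwarz inequality gives
\[
N_m\abs{\E{\bar a_1^P}}=N_m\abs{\E{a_1^P\one_{\{\abs{y_1}>b_m\}}}}
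\leq C\sqrt{N_m\PP(\abs{y}>b_m)}\to0 .
\]
The same statements hold with $1$ in place of $P$. By Lemma \ref{lem:hermite},
\[
N_m\E{\bar a_1^{P'}\bar a_1^{P''}}\to\inner{P',P''}_\eta\qquad\text{for }P',P''\in\{1,P\}.
\]
Lindeberg's theorem now yields $(S_m(1),S_m(P))\to(B_1,B_P)$ in law. The sum $\sum_i\bar a_i^1\bar a_i^P$ has variance $O(\delta_m^2)$, so it converges in probability to $\inner{1,P}_\eta$. To conclude, write $T_m(P)=S_m(1)S_m(P)-\sum_ia_i^1a_i^P$.
\end{proof}

\begin{corollary}\label{cor:mixtures}
Let $\sigma\geq0$ be any random variable, and let $N$ be an independent standard normal variable. Then $\sigma N$ is a limit in law of multiple Wiener integrals.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:limit}, $\inner{P,P}_\eta^{1/2}N$ is such a limit, where $N$ is independent of $\xi$. Letting $\eta\to0$, so is $\abs{P}N$. Every law on $[0,\infty)$ is the law of a function of $\abs{\xi}$, and every such function is a limit in probability of even polynomials $P$.
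\end{proof}

The variances of the approximating integrals in Corollary \ref{cor:mixtures} need not be bounded. In the next subsection $\eta$ stays fixed, and this keeps them bounded.

\subsection{Optimality of the density estimates}

We need a polynomial which is close to $1$ and yet nearly vanishes on an event that is not too rare.

\begin{lemma}\label{lem:dip}
Let $0<\eta<1/11$ and $k\geq1$. Put $R=\sqrt{10k}$ and
\[
P=\operatorname{Re}\bigl(1-(\xi/R)^4\bigr)^k,\qquad D=\{\abs{\xi/R-1}\leq\eta\}.
\]
Then $\E{(P-1)^2}\leq k^{-2}$ and $\PP(D)\geq\eta^2e^{-13k}$. On the event $D$,
\[
\inner{P,P}_\eta^{1/2}\leq(11\eta)^k .
\]
\end{lemma}

\begin{proof}
The terms of the binomial expansion of $P$ belong to the chaoses $\cW_{4l}$, $0\leq l\leq k$. Use $\binom kl\leq(ek/l)^l$, $(4l)!\leq(4l)^{4l}$ and $256e^2/10^4\leq1/5$. This gives
\[
\E{(P-1)^2}\leq\sum_{l=1}^k\binom kl^2\frac{(4l)!}{R^{8l}}
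\leq\sum_{l=1}^k\Bigl(\frac{l^2}{5k^2}\Bigr)^l
\leq\frac1{k^2}\sum_{l\geq1}\frac{l^2}{5^l}\leq\frac1{k^2} .
\]
The event $D$ is a disc of radius $\eta R$ on which $\abs{\xi}\leq1.1R$. So $\PP(D)\geq\eta^2R^2e^{-1.21R^2}\geq\eta^2e^{-13k}$.

With $Q(t)=(1-t^4)^k$, we have
\[
\widehat P(\theta)=\tfrac12\bigl(Q(e^{i\theta}\xi/R)+Q(e^{i\theta}\bar\xi/R)\bigr).
\]
On $D$, and for $\abs{\theta}\leq\eta$, both arguments $t$ satisfy $\abs{t-1}\leq2\eta$. Therefore $\abs{1-t^4}\leq(1+2\eta)^4-1\leq11\eta$, and $\abs{\widehat P(\theta)}\leq(11\eta)^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $\beta=0$ if $x_0=0$ and $\beta=1/2$ otherwise. By hypothesis, $\gamma=1-1/r-\beta$ is positive. Fix $\eta<1/11$ so small that
\begin{equation}\label{eq:eta}
(11\eta)^{-\gamma}e^{-13}>1 .
\end{equation}
Let $P$ and $D$ be as in Lemma \ref{lem:dip}, and put $\eps=(11\eta)^k$. Constants below may depend on $\eta$, $x_0$, $r$ and $Z$, but not on $k$ or $m$.

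\emph{Step 1: the construction.} We use copies of $S_m$ and $T_m$ built from the same $\xi$ and from independent sequences $(y_i)$. Let
\[
X_m=S_{2m}(P)\quad\text{if $Z$ is normal},\qquad
X_m=\frac12\sum_{l=1}^{2\alpha}T_m^{(l)}(P)\quad\text{if }Z=Z_\alpha .
\]
With one more copy $T_m'$, define
\[
F_{k,m}=X_m-x_0\,T_m'(1-P)\in\cW_{2m}.
\]
By \eqref{eq:var} and Lemma \ref{lem:dip}, these variables are bounded in $L^2$, uniformly in $k$ and $m$. By Proposition \ref{prop:limit}, as $m\to\infty$ they converge in law to
\[
Y_k=X-x_0V'_{1-P}.
\]
Here $X=B_P$ in the normal case and $X=\frac12\sum_lV_P^{(l)}$ in the Gamma case. The copies are conditionally independent given $\xi$, and we may take $B_{1-P}=B_1-B_P$ in each of them.

\emph{Step 2: the limit as $k\to\infty$.} For every $P'$ in the span of $1$ and $P$,
\begin{equation}\label{eq:second}
\E{B_{P'}^2\mid\xi}=\inner{P',P'}_\eta,\qquad
\E{V_{P'}^2\mid\xi}\leq2\inner{P',P'}_\eta .
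\end{equation}
If $P$ is replaced by $1$ in the definition of $X$, the result has the law of $Z$. By \eqref{eq:second} and linearity in $P$, the variable $Y_k$ differs from it by $O(\norm{P-1}_2)=O(1/k)$ in $L^2$. So $Y_k\to Z$ in law.

\emph{Step 3: concentration near $x_0$.} On $D$ we have $\inner{P,P}_\eta\leq\eps^2$ and $\abs{\inner{1,P}_\eta}\leq\eps$. In particular $\E{X^2\mid\xi}\leq C\eps^2$ there. If $x_0=0$, then $Y_k=X$, and Chebyshev's inequality gives $\PP(\abs{Y_k}<C\eps)\geq\frac12\PP(D)$ for a suitable $C$.

Suppose now that $x_0\neq0$. Since $V'_{1-P}=(B_1')^2-1-V_P'$,
\[
Y_k-x_0=X-x_0(B_1')^2+x_0\bigl(B_1'B_P'-\inner{1,P}_\eta\bigr).
\]
The variable $B_1'$ is standard normal and independent of $\xi$. Hence the event $D'=D\cap\{\abs{B_1'}\leq\sqrt\eps\}$ has probability at least $\frac13\sqrt\eps\,\PP(D)$. Given $(\xi,B_1')$, the variable $B_P'$ is Gaussian with mean $\inner{1,P}_\eta B_1'$ and variance at most $\inner{P,P}_\eta$. Also, $X$ is independent of $B_1'$ given $\xi$. It follows that
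\[
\E{(Y_k-x_0)^2\mid\xi,B_1'}\leq C\eps^2\qquad\text{on }D'.
\]
Applying Chebyshev's inequality again, we find in both cases constants $c,C>0$ such that
\begin{equation}\label{eq:spike}
\PP(\abs{Y_k-x_0}<C\eps)\geq2c\,\eps^\beta e^{-13k} .
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:spike} and the portmanteau theorem, for each $k$ we can choose $m$ so large that $F_k=F_{k,m}$ satisfies
\[
\dFM(F_k,Y_k)\leq1/k,\qquad\PP(\abs{F_k-x_0}<C\eps)\geq c\,\eps^\beta e^{-13k} .
\]
Then $F_k\to Z$ in law, and hence in total variation by Theorem \ref{thm:main}. For large $k$, the variable $F_k$ is a nonzero polynomial in finitely many Gaussian variables. It therefore has no atom at the origin, and $p_{F_k}$ is its density on $\R$. On $I_k=(x_0-C\eps,x_0+C\eps)$, H\"older's inequality gives
\[
\norm{p_{F_k}}_{L^r(I_k)}\geq\frac{c\,\eps^\beta e^{-13k}}{(2C\eps)^{1-1/r}}
=c'\bigl((11\eta)^{-\gamma}e^{-13}\bigr)^k .
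\]
This tends to infinity by \eqref{eq:eta}. The intervals $I_k$ shrink to $x_0$, so the proof is complete.
\end{proof}

\end{document}
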